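\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{rmk}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\let\emptyset\varnothing

\begin{document}

\title{Necessary and Sufficient Conditions for Nested Bundling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang (2022, 2025) proves that nested bundling is optimal if types are one-dimensional, profits are quasi-concave, and the undominated bundles are nested. We give a necessary and sufficient condition that uses none of these hypotheses: a nested menu is optimal if and only if the consumers can be arranged in a random queue along which each tier has the highest expected marginal revenue. In Yang's model we also obtain an explicit criterion. At each cutoff between tiers, an optimal nested menu must attain the highest marginal revenue among all bundles. This finite test is also sufficient unless non-nested undominated bundles have marginal revenue curves that cross twice or both serve the whole market, so it contains Yang's theorem. With repeated crossings, no criterion based on the ranking of marginal revenues, or on a bounded number of lotteries, is exact. As an application, we find the exact profit guarantee of nested bundling for every strict ranking of sales volumes.
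\end{abstract}

\section{Introduction}

Many sellers offer a ladder of packages, each containing the one below it. \citet{yang22,yang25} gives a simple reason for such \emph{nested bundling}. Call a bundle dominated if some larger bundle sells at least as much when each is sold alone at its monopoly price. If consumers differ in one dimension, profits are quasi-concave, and the undominated bundles form a chain (the \emph{nesting condition}), then no mechanism earns more than a nested menu. The condition is sufficient but not necessary. What is the exact condition? Can it be read from the demand curves? How much does a nested menu lose when it is not optimal?

Our first main result (Theorem~\ref{thm:queue}) answers the first question for every bounded distribution of values, in any dimension and with arbitrary costs. Marginal revenue (MR) curves are usually drawn by lining up consumers from the lowest type to the highest. We let the line be random and call it a \emph{queue}. A nested menu is optimal if and only if some queue passes through its tiers in order, and within each tier no bundle has a higher expected marginal revenue than the one sold. Thus Yang's argument from the upper envelope of the MR curves accounts for every case in which nested bundling is optimal, once the line may be random.

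Our second main result (Theorem~\ref{thm:cutoff}) is an explicit criterion in Yang's model. At each type who is indifferent between adjacent tiers, an optimal nested menu must attain the highest marginal revenue among \emph{all} bundles. This \emph{cutoff test} is always necessary, and up to ties it leaves a single candidate menu (Corollary~\ref{cor:greedy}). It is also sufficient under a crossing condition on pairs of non-nested undominated bundles. The nesting condition says that there are no such pairs, so Yang's theorem is a special case.

One would like an equally simple criterion without the crossing condition. Theorem~\ref{thm:limits} rules out the two natural kinds. For every $k$ we construct two economies in Yang's model, with two items, that have the same ranking of MR curves at every type and the same best mechanism with at most $k$ options. Nested bundling is optimal in exactly one of them.

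As an application we answer the third question (Proposition~\ref{prop:width}). If the largest family of pairwise non-nested undominated bundles has $w$ members, a nested menu earns at least $1/w$ of the optimal profit. The bound is tight for every strict ranking of sales volumes.

\paragraph{Discussion of Intuition.} Suppose that a bundle outside the menu has the highest marginal revenue at some type. Whether the seller can profit from this depends on where the type lies.

At a cutoff she always can. Consumer surplus has a kink there, so an even lottery over the two adjacent tiers can be priced to attract only the types closest to the cutoff. This remains true after a little of the outside bundle is mixed in. The seller therefore collects the higher marginal revenue without disturbing anyone else.

Inside a tier there is no kink. All consumers in the tier buy the same option, and an offer meant for one of them may attract others far away. The relevant marginal revenue must include the rents paid to those others. A queue does this accounting: the consumers who come next in line are the ones who would imitate the current consumer.

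\subsection{Related Literature}

The closest work is \citet{yang22}, published as \citet{yang25}. We take from it the one-dimensional model, the dominance order, and the envelope argument. Its partial converse uses a small lottery to prove what is, in our terms, the test at the lowest cutoff. We adapt that idea to every cutoff. The online appendix of \citet{yang25} extends the sufficient condition by conditional dominance, and \citet{ghili23} characterizes pure bundling. \citet{feng25} shows that the upper envelope of the MR curves solves the seller's problem when all pairs of bundles have single-crossing MR curves and monotone value differences, which settles our question in that class. Theorem~\ref{thm:cutoff} does not require value differences of non-nested bundles to be monotone, or the envelope to be implementable. \citet{bbhs22} give sufficient conditions with additive values. \citet{yang26} studies menus that are optimal for all type distributions at once, whereas we fix the distribution.

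Theorem~\ref{thm:queue} is a duality theorem. Exact duals are known for finitely many types \citep{cdw21} and for additive values with a smooth density \citep{ddt17}. \citet{zhong26} proves duality with attainment for every bounded distribution of bundle values, so the existence of some exact certificate in our generality is due to him. His certificate is a flow that must satisfy an inequality for every increasing convex function. Ours is a process on the actual consumers, with one drift inequality for each bundle and tier. The two are related much as the convex order is related to the martingales of \citet{strassen65} and \citet{kellerer72}, and our proof does not use his result.

Queues extend the marginal revenue analysis of \citet{myerson81} and \citet{br89}, and the path decompositions of \citet{hh21}, in which the whole path is drawn at the outset. Dual flows have been read as Markov chains by \citet{jpw26} and \citet{bcwwx26}. Our approximation step uses the discounting argument of \citet{mp17}. \citet{hn19} show that small menus can perform badly with correlated values. Theorem~\ref{thm:limits} concerns their failure to detect that a nested menu is suboptimal, even with concave profits.

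Section~\ref{sec:model} sets up the model and Section~\ref{sec:main} states the results. Section~\ref{sec:sketch} outlines their proofs, which are given in full in Appendix~\ref{sec:proof}. Section~\ref{sec:app} contains the application, and Section~\ref{sec:conc} offers closing remarks.

\section{Model}\label{sec:model}

There are $n$ items, the set of bundles is $\B=2^{\{1,\dots,n\}}$, and $\overline b$ is the grand bundle. The symbol $\subset$ denotes strict inclusion. A consumer of type $t$ values bundle $b$ at $v(b,t)$, and producing it costs $C(b)$, with $v(\emptyset,t)=C(\emptyset)=0$. Only the \emph{surplus vector}
\[z=\big(v(b,t)-C(b)\big)_{b\in\B}\]
matters, because the assignments of consumers with the same vector can be averaged. Our only standing assumption is that the distribution $\mu$ of $z$ has compact support $\Z\subseteq\R^{\B}$.

A \emph{mechanism} is a Borel map $(a,r):\Z\to\Delta(\B)\times\R$. Here $a(z)$ is a lottery and $r(z)$ is the \emph{markup}, that is, price minus expected cost. The utility $U(z)=a(z)\cdot z-r(z)$ must satisfy
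\[U(z)\ge a(z')\cdot z-r(z')\quad\text{and}\quad U(z)\ge0\qquad\text{for all }z,z'\in\Z.\]
Profit is $\int r\,d\mu$. Its supremum is $\OPT$, and a mechanism that attains it is \emph{optimal}.

A \emph{priced menu} is a list of options $(b_i,r_i)$, $i=0,\dots,m$, with $b_0=\emptyset$ and $0=r_0\le r_1\le\dots\le r_m$. (Deleting options with negative markups never lowers profit.) Each consumer takes a best option, breaking ties toward the highest markup. The menu is \emph{nested} if its bundles form a chain under inclusion. \emph{Nested bundling is optimal} if some nested priced menu is optimal.

\paragraph{Regular Economies.} Our explicit results concern the model of \citet{yang22}. Index types by their quantile, so that $t$ is uniform on $[0,1]$, and let each $v(b,\cdot)$ be continuously differentiable. Marginal revenue, net of cost, is
\[\phi(b,t)=v(b,t)-C(b)-(1-t)v_t(b,t),\qquad \phi^+=\max\{\phi,0\}.\]
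We extend $v$ and $\phi$ linearly to lotteries. For $b\neq\emptyset$ let $t^*(b)=\min\{t:\phi(b,t)\ge0\}$, with $t^*(b)=1$ if the set is empty. The \emph{sales volume} of $b$ is $D^*(b)=1-t^*(b)$. A function $g$ \emph{crosses upward} on an interval if $g(t)\ge0$ implies $g(t')>0$ for all $t<t'$ in the interval. The economy is \emph{regular} if:
\begin{itemize}
\item[(R1)] For $b\subset b'$, the difference $v(b',\cdot)-v(b,\cdot)$ is nonnegative and nondecreasing.
\item[(R2)] For $b\ne\emptyset$, $\phi(b,\cdot)$ crosses upward on $[0,1]$.
\item[(R3)] For $\emptyset\ne b\subset b'$, $\phi(b',\cdot)-\phi(b,\cdot)$ crosses upward on $[\max\{t^*(b),t^*(b')\},1]$.
\item[(R4)] $0<D^*(b)<1$ whenever $|b|>1$, and $\overline b$ is the unique maximizer of $\phi(\cdot,1)$.
\end{itemize}
A nonempty bundle $b$ is \emph{dominated} if $D^*(b)\le D^*(b')$ for some $b'\supset b$, and \emph{undominated} otherwise.

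\subsection{Discussion of Assumptions}

\paragraph{Regularity.} Every economy in \citet{yang22} is regular. Conditions (R2) and (R3) are his quasi-concavity assumptions on profits and incremental profits, written in terms of derivatives. Theorem~\ref{thm:queue} does not use regularity. It allows atoms, singular distributions, and any number of dimensions.

\paragraph{Order of Tiers.} We index options by markup. For an optimally priced nested menu in a regular economy, this is also the order of inclusion (Lemma~\ref{lem:basic}).

\section{Main Result}\label{sec:main}

\subsection{Optimality of Nested Bundling}

A \emph{queue} is a right-continuous process $(Z_s)_{0\le s<1}$ with values in $\Z$, adapted to a complete right-continuous filtration $(\F_s)$, such that
\begin{equation}\label{eq:occ}
\int_0^1\Pr(Z_s\in A)\,ds=\mu(A)\qquad\text{for every Borel set }A.
\end{equation}
We think of $Z_s$ as the consumer at position $s$. Condition \eqref{eq:occ} says that the consumer at a uniformly drawn position is a draw from the population. The \emph{profit curve} of bundle $b$ along the queue is
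\[\Pi_b(s)=(1-s)Z_s(b),\qquad \Pi_b(1)=0.\]
Its expected rate of decline plays the role of marginal revenue.

A priced menu with utility $U$ satisfies the \textbf{\emph{queue condition}} if there are a queue and stopping times $0=\tau_0\le\tau_1\le\dots\le\tau_{m+1}=1$ with the following properties.
\begin{itemize}
\item[(Q1)] \emph{The queue starts at zero rent and visits the tiers in order.} Almost surely $U(Z_0)=0$ and, whenever $\tau_i<\tau_{i+1}$, option $i$ is a best option for $Z_s$ at every $s\in[\tau_i,\tau_{i+1}]$ with $s<1$.
\item[(Q2)] \emph{Each tier has the highest expected marginal revenue.} For every $i=0,\dots,m$ and every $b\in\B$, the process
\[(\Pi_b-\Pi_{b_i})(s\wedge\tau_{i+1})-(\Pi_b-\Pi_{b_i})(s\wedge\tau_i),\qquad s\in[0,1],\]
is a submartingale.
\end{itemize}

\begin{theorem}\label{thm:queue}
For every compactly supported $\mu$, a nested priced menu is optimal among all stochastic mechanisms if and only if it satisfies the queue condition.
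\end{theorem}
\begin{proof}
See Appendix~\ref{app:queue}.
\end{proof}

\begin{rmk}
In a regular economy the \emph{ordinary queue} puts type $s$ at position $s$. Then $\Pi_b'(s)=-\phi(b,s)$, and (Q2) says that the menu attains the upper envelope of the MR curves. This is the property that Yang derives from the nesting condition. Theorem~\ref{thm:limits} shows that the ordinary queue does not always suffice, even in a regular economy.
\end{rmk}

\begin{rmk}
The proof does not use inclusion, so the same condition characterizes the optimality of any priced menu.
\end{rmk}

\subsection{Characterization of the Optimal Menu}

Now let the economy be regular. For a chain $B$ of nonempty bundles, put
\[V_B(t)=\max_{b\in B\cup\{\emptyset\}}\phi(b,t).\]
By Lemma~\ref{lem:basic}, there are \emph{tiers} $\emptyset=b_0\subset b_1\subset\dots\subset b_m$ and \emph{cutoffs}
\[0=t_0\le t_1<\dots<t_m<t_{m+1}=1\]
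such that $b_i$ is the unique maximizer on $(t_i,t_{i+1})$. The best way to sell $B$ gives $b_i$ to these types and earns $\int_0^1V_B$. We call $B$ optimal if this profit is $\OPT$.

The chain $B$ passes the \textbf{\emph{cutoff test}} if $\overline b\in B$ and
\[\phi(b,t_i)\le\phi(b_i,t_i)\qquad\text{for all $b\in\B$ and all $i\in\{1,\dots,m\}$ with $t_i>0$}.\]
These are at most $n2^n$ inequalities.

The economy satisfies the \textbf{\emph{crossing condition}} if, for any two undominated bundles $b,b'$ that are not nested, the set $\{t:\phi(b',t)\ge\phi^+(b,t)\}$ is an interval (possibly empty), and $D^*(b)$ and $D^*(b')$ are not both equal to one. In words, an MR curve that loses the lead to such a rival does not regain it.

\begin{theorem}\label{thm:cutoff}
Consider a regular economy and a chain $B$.
\begin{itemize}
\item[(i)] If $B$ is optimal, then it passes the cutoff test.
\item[(ii)] Under the crossing condition, $B$ is optimal if and only if it passes the cutoff test.
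\item[(iii)] Suppose that the crossing condition holds, that $B$ passes the test, and that the MR curves of any two non-nested undominated bundles agree only on a null set. Then every optimal mechanism agrees almost everywhere with the best way to sell $B$.
\end{itemize}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:cutoff}.
\end{proof}

\begin{rmk}
Under the nesting condition the hypotheses on non-nested pairs are vacuous, and the chain of undominated bundles passes the test by Lemma~\ref{lem:basic}(b). Parts (ii) and (iii) then give Theorem 1 of \citet{yang22}, including its uniqueness statement.
\end{rmk}

Yang's partial converse identifies the smallest and largest bundles of an optimal nested menu. Part (i) identifies all of them, with no nesting or crossing condition. For $b\supset b'$, let the \emph{upgrade volume} $D^*(b\mid b')$ be the length of $\{t:\phi(b,t)\ge\phi^+(b',t)\}$. In particular, $D^*(b\mid\emptyset)=D^*(b)$.

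\begin{cor}\label{cor:greedy}
In a regular economy, each tier of an optimal chain is a best-selling upgrade of the tier below it: $b_{i+1}$ maximizes $D^*(b\mid b_i)$ over all $b\supset b_i$, for $i=0,\dots,m-1$.
\end{cor}

Thus, barring ties, there is only one chain to test.

\subsection{Two Examples}

\begin{ex}[A random queue]
There are two items and no costs. The values for $(\{1\},\{2\},\{1,2\})$ are $(1,1,2)$ with probability $1/2$, and $(0,4,4)$ or $(4,0,4)$ with probability $1/4$ each. Start the queue at $(1,1,2)$. At a uniformly distributed position, let it jump to one of the other two types, each equally likely, and stay there. Before the jump, the expected marginal revenues are $(1,1,2)-[(2,2,4)-(1,1,2)]=(0,0,0)$. After it, they equal the values. The grand bundle is always a maximizer, so selling it at price $2$ is optimal. The destination must be unknown until the jump: if it were known to be $(0,4,4)$, item 1 would have marginal revenue $2$ at the low type.
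\end{ex}

\begin{ex}[The cutoff test]
Let costs be zero, let $\kappa\in(\frac14,1]$, and let
\[v(\{2\},t)=t+\tfrac12,\qquad v(\{1,2\},t)=2t+\tfrac12,\qquad v(\{1\},t)=t+\tfrac12+\tfrac14\big[(t-\tfrac12)^2-\kappa\big].\]
This economy is regular. Both single items have positive marginal revenue at $t^*(\{1,2\})=\frac38$, so the nesting condition fails for every $\kappa$. Their value difference is not monotone, so Assumption 1 of \citet{feng25} fails as well. The difference
\[\phi(\{1\},t)-\phi(\{2\},t)=\tfrac14\big[(t-\tfrac12)(3t-\tfrac52)-\kappa\big]\]
is convex on $[0,1]$ and negative on $[\frac38,1]$. Hence the crossing condition holds, and the chains $\{\{1,2\}\}$ and $\{\{1\},\{1,2\}\}$ fail the test at their highest cutoff $t_m$. The chain $\{\{2\},\{1,2\}\}$ has cutoffs $\frac14$ and $\frac12$, and it passes exactly when the difference is nonpositive at $\frac14$. So nested bundling is optimal if and only if $\kappa\ge\frac7{16}$.
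\end{ex}

\subsection{Limits of Simple Criteria}

A mechanism \emph{has at most $k$ options} if it uses at most $k$ pairs of a lottery and a price.

\begin{theorem}\label{thm:limits}
For every $k\ge4$ there are two regular economies, with two items, zero costs, and strictly concave profits and incremental profits, such that:
\begin{itemize}
\item[(i)] at every type, the marginal revenues of the four bundles are ranked in the same way in both economies;
\item[(ii)] in both, selling $\{2\}$ at price $3/4$ and $\{1,2\}$ at price $5/4$ is best among all mechanisms with at most $k$ options;
\item[(iii)] in the first economy this menu is optimal, although it does not attain the upper envelope of the MR curves;
\item[(iv)] in the second economy nested bundling is not optimal, although this menu passes the cutoff test.
\end{itemize}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:limits}.
\end{proof}

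The crossing condition therefore cannot be dropped from Theorem~\ref{thm:cutoff}(ii). Moreover, no refinement of the nesting condition by sales volumes, upgrade volumes, or other crossing points of MR curves is necessary and sufficient in Yang's model.

\section{Proof Sketch for the Main Result}\label{sec:sketch}

\paragraph{Theorem~\ref{thm:queue}.} Summing the incentive constraints between neighbors in a queue bounds the profit of every mechanism. Under the queue condition the menu attains this bound. For the converse we begin with finitely many types, where the multipliers on the incentive constraints are the jump rates of a Markov queue. These rates may diverge as the approximation is refined. The associated submartingales stay bounded, however, so we pass to the limit in them instead. Optional stopping then shows that the limiting queue never returns to a lower tier.

\paragraph{Theorem~\ref{thm:cutoff}.} The first-order condition at a cutoff forces a kink in consumer surplus, and the lottery described in the introduction gives necessity. For sufficiency, the crossing condition extends the inequalities at the two ends of a tier to its interior.

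\paragraph{Theorem~\ref{thm:limits}.} Item 1 is a near copy of item 2, with $N$ tiny humps in its value. Selling it to a type on any hump tempts higher types, which imposes a fixed cost on the seller. A mechanism with $k$ options gains at most about $k^2$ times the height of a hump, while a larger mechanism gains about $N$ times that height. The height then determines which of them can cover the fixed cost.

\section{An Application: Profit Guarantees from Sales Volumes}\label{sec:app}

Let $w$ be the largest number of undominated bundles no two of which are nested. It depends only on the ranking of sales volumes, and the nesting condition says that $w=1$.

\begin{prop}\label{prop:width}
In every regular economy some nested menu earns at least $\OPT/w$. For every strict ranking of the nonempty bundles and every $\eta>0$, there is a regular economy with sales volumes so ranked in which no nested menu earns more than $(1/w+\eta)\OPT$.
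\end{prop}
\begin{proof}
By \citet{dilworth50}, a finite partially ordered set whose largest antichain has $w$ elements is a union of $w$ chains. Cover the undominated bundles by chains $B_1,\dots,B_w$. By \eqref{eq:env} and Lemma~\ref{lem:basic},
\[\OPT\le\int_0^1\max_jV_{B_j}\le\sum_{j=1}^w\int_0^1V_{B_j},\]
and each term is the profit of a nested menu.

For tightness, let $c_b\in\{1,\dots,2^n-1\}$ be the rank of $b$, with rank 1 for the best seller. Let $A$ be an antichain of $w$ undominated bundles. For $\lambda>0$ and $\eps\in(0,1)$ put
\[\psi(t)=-\frac{\ln(1-(1-\eps)t)}{\lambda},\qquad \alpha_b=|b|+\sum_{a\in A,\ a\subseteq b}e^{\lambda c_a},\]
and for $b\ne\emptyset$ let
\[v(b,t)=\alpha_b\int_0^1\psi\big(t+(1-t)u\big)\,du,\qquad C(b)=\alpha_bc_b.\]
Then $\phi(b,t)=\alpha_b(\psi(t)-c_b)$, and $\alpha_b$ is strictly increasing in $b$. For small $\eps$ the economy is regular and has the given ranking. The pointwise maximizer of $\phi$ is implementable because its coefficient $\alpha_b$ is nondecreasing in $t$. So $\OPT=\int\max_b\phi(b,\cdot)$.

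As $\eps\downarrow0$, $\psi(t)$ increases to an exponential random variable with rate $\lambda$. Using bundle $a\in A$ on the event $c_a\le\psi<c_a+1$, we get
\[\lim_{\eps\downarrow0}\lambda\,\OPT\ge w\big(1-(1+\lambda)e^{-\lambda}\big),\qquad \lim_{\eps\downarrow0}\lambda\int_0^1\phi^+(b,t)\,dt=\alpha_be^{-\lambda c_b}.\]
If $a\in A$ and $a\subset b$, then $c_b\ge c_a+1$ because $a$ is undominated. Hence, as $\lambda\to\infty$, $\alpha_be^{-\lambda c_b}$ tends to $1$ for $b\in A$ and to $0$ otherwise. A chain $B$ earns at most $\sum_{b\in B}\int\phi^+(b,\cdot)$ and contains at most one member of $A$. Taking $\lambda$ large and then $\eps$ small proves the claim.
\end{proof}

In particular, a strict ranking of sales volumes guarantees that nested bundling is optimal if and only if it satisfies the nesting condition.

\section{Conclusion}\label{sec:conc}

A nested menu is optimal exactly when it has the highest expected marginal revenue along some queue of consumers. In a regular economy that satisfies the crossing condition, the ordinary queue suffices and only the cutoffs need to be checked. Outside that class our criterion asks for the existence of a queue, and we do not have a closed form for it. Theorem~\ref{thm:limits} shows that any exact criterion must use the magnitudes of marginal revenues as well as their ranking.

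\appendix

\section{Proof of the Main Result}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:queue}}\label{app:queue}

Let $M=\max_{z\in\Z}\|z\|_\infty$. Incentive compatibility gives $|U(z)-U(z')|\le2M$, so $U$ and $r$ are bounded in every mechanism. Expressions of the form $(1-s)f(Z_s)$ are zero at $s=1$. Given a queue and a mechanism, put
\[W_s=(1-s)U(Z_s)-\int_0^sr(Z_u)\,du.\]
By \eqref{eq:occ}, the mechanism's profit is $-\E W_1$. A \emph{certificate} for the queue is a bounded, adapted, right-continuous process $G$ on $[0,1]$ such that $\Pi_b-G$ is a submartingale for every $b\in\B$.

\paragraph{Step 1.} Every certificate bounds profit.

\begin{lemma}\label{lem:verify}
For every certificate $G$ and every mechanism, $W-G$ is a submartingale. In particular, $\OPT\le\E[G_0-G_1]$.
\end{lemma}
\begin{proof}
Let $u<u'\le1$. The consumer at $u'$ can take the option of the consumer at $u$, so
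\[(1-u')U(Z_{u'})-(1-u)U(Z_u)\ge\sum_ba_b(Z_u)\big[\Pi_b(u')-\Pi_b(u)\big]+(u'-u)r(Z_u).\]
Fix $s<s'$ and $A\in\F_s$. For $u\ge s$ let
\[\gamma(u)=\E\big[\big((1-u)U(Z_u)-G_u\big)\mathbf 1_A\big],\qquad \varrho(u)=\E[r(Z_u)\mathbf 1_A].\]
The weights $a_b(Z_u)$ are $\F_u$-measurable, nonnegative, and sum to one. Since $G$ is a certificate, it follows that $\gamma(u')-\gamma(u)\ge(u'-u)\varrho(u)$ for $s\le u<u'$. Thus $\gamma(u)+u\sup|r|$ is nondecreasing and $\gamma'\ge\varrho$ almost everywhere. A nondecreasing function grows by at least the integral of its derivative, so $\gamma(s')-\gamma(s)\ge\int_s^{s'}\varrho$. This is the submartingale property. Comparing times $0$ and $1$ gives $\int r\,d\mu+\E U(Z_0)\le\E[G_0-G_1]$.
\end{proof}

\paragraph{Step 2.} The bound is attained.

\begin{lemma}\label{lem:finite}
If $\Z$ is finite, there are a queue and a certificate with $|G|\le5M$, $G_0=0$, and $-\E G_1=\OPT$.
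\end{lemma}
\begin{proof}
The seller's problem is the linear program of maximizing $\sum_z\mu(z)[a(z)\cdot z-U(z)]$ over $a(z)\in\Delta(\B)$ and $U(z)\in\R$, subject to
\[U(z')-U(z)-a(z)\cdot(z'-z)\ge0,\qquad U(z)\ge0.\]
Take an optimal solution, with multipliers $\lambda(z,z')\ge0$ and $\rho(z)\ge0$ on these constraints. Define a Markov generator by
\[Qf(z)=\frac1{\mu(z)}\sum_{z'}\lambda(z,z')\big(f(z')-f(z)\big).\]
Let $e_b(z)=z(b)$ and $\psi_b=(I-Q)e_b$. The solution maximizes the Lagrangian
\[\sum_z\mu(z)\big[a(z)\cdot\psi(z)-(I-Q)U(z)\big]+\sum_z\rho(z)U(z).\]
Hence $a\cdot\psi=\psi^*:=\max_b\psi_b$, and
\begin{equation}\label{eq:balance}
\sum_z\mu(z)(I-Q)f(z)=\sum_z\rho(z)f(z)\qquad\text{for every }f:\Z\to\R.
\end{equation}
Taking $f=1$ shows that $\rho$ is a probability. Complementary slackness gives $U=0$ on the support of $\rho$, and $QU=\sum_ba_b\,Qe_b$. So $(I-Q)U=\psi^*-r$. Since $U$ vanishes somewhere, we also have $0\le U\le2M$ and $|r|\le3M$.

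Let $\xi$ be the right-continuous Markov chain with generator $Q$ and initial law $\rho$, and put $Z_s=\xi_{-\ln(1-s)}$. By Dynkin's formula,
\[X^f_s=(1-s)f(Z_s)+\int_0^s(I-Q)f(Z_u)\,du\]
is a bounded martingale on $[0,1]$ for every $f$. Together with \eqref{eq:balance}, the equality $\E X_0^f=\E X_1^f$ gives
\[\E\int_0^1(I-Q)f(Z_u)\,du=\int(I-Q)f\,d\mu.\]
The matrix $I-Q$ is strictly diagonally dominant, hence invertible, so \eqref{eq:occ} holds. Finally,
\[\Pi_b(s)-W_s=X_s^{e_b}-X_s^U+\int_0^s(\psi^*-\psi_b)(Z_u)\,du\]
is a submartingale. Take $G=W$.
\end{proof}

\begin{lemma}\label{lem:exist}
For every compactly supported $\mu$, there are a queue and a certificate with $\E[G_0-G_1]\le\OPT$.
\end{lemma}
\begin{proof}
\emph{Approximation.} Take Borel maps $\kappa_j:\Z\to\Z$ with finite range and $\|\kappa_j(z)-z\|_\infty\le j^{-2}$. Let $\mu_j$ be the image of $\mu$, and let $(a_j,r_j)$ be optimal for $\mu_j$, with profit $\OPT_j$. Offer the options of this mechanism and the outside option to the population $\mu$, with all markups multiplied by $1-1/j$.

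For almost every $z$, the point $y=\kappa_j(z)$ has positive $\mu_j$-mass. Suppose that $z$ chooses the option that was originally $(a',r')$. Adding the incentive constraints of $z$ and $y$ gives
\[\frac{r'-r_j(y)}{j}\ge\big(a_j(y)-a'\big)\cdot(z-y)\ge-\frac2{j^2}.\]
Hence $\OPT\ge(1-1/j)(\OPT_j-2/j)$, and $\limsup_j\OPT_j\le\OPT$.

\emph{Limit.} Apply Lemma~\ref{lem:finite} to $\mu_j$ to get $Z^j$ and $G^j$. The process $Y^j=(\Pi_b^j-G^j)_{b\in\B}$ takes values in the cube $[-6M,6M]^{\B}$, and each coordinate is a submartingale. It determines the queue through
\begin{equation}\label{eq:recover}
Z^j_s(b)=\frac{Y^j_s(b)-Y^j_s(\emptyset)}{1-s}.
\end{equation}
Let $D=\mathbb Q\cap[0,1]$. A countable product of cubes is compact and metrizable, so along a subsequence $(Y^j_s)_{s\in D}$ converges in law to some $(\tilde Y_s)_{s\in D}$. Testing against nonnegative continuous functions of finitely many past values shows that each coordinate of $\tilde Y$ is a submartingale for the natural filtration of $\tilde Y$.

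For $s<1$ let $Y_s$ be the limit of $\tilde Y_u$ as $u\in D$ decreases strictly to $s$, and let $Y_1=\tilde Y_1$. By Doob's regularization theorem \citep[Chapter II, \S2]{ry99}, almost surely these limits exist for all $s$. Moreover, the coordinates of $Y$ are right-continuous submartingales for the usual augmentation of the filtration, and $\E Y_0\ge\E\tilde Y_0$.

Define $Z$ from $Y$ as in \eqref{eq:recover}, and let $G=-Y(\emptyset)$. Since $\Z$ is closed, $Z$ takes values in $\Z$. All coordinates of $Y_1$ are equal, as is true of $Y^j_1$. So $\Pi_b-G=Y(b)$ on all of $[0,1]$, and
\[\E[G_0-G_1]\le\E\big[\tilde Y_1(\emptyset)-\tilde Y_0(\emptyset)\big]=\lim_j\OPT_j\le\OPT.\]

\emph{The limit is a queue.} Let $f(y)=\exp(\nu\cdot y)$, where $\nu$ is a vector of nonnegative integers. This function is convex and nondecreasing, so $s\mapsto\E f(Y^j_s)$ is nondecreasing. These monotone functions converge on $D$ to $\E f(\tilde Y_s)$. They therefore converge to its right limit, $\E f(Y_s)$, outside a countable set of $s$. There are countably many such $f$, and their span is dense in the continuous functions on the cube by the Stone--Weierstrass theorem. So $Y^j_s\to Y_s$ in law, and hence $Z^j_s\to Z_s$ in law, for all but countably many $s$. For continuous $g$, bounded convergence gives
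\[\int_0^1\E g(Z_s)\,ds=\lim_j\int_0^1\E g(Z^j_s)\,ds=\lim_j\int g\,d\mu_j=\int g\,d\mu.\qedhere\]
\end{proof}

\paragraph{Proof of the Sufficiency Part.} Suppose that the queue condition holds. Let
\[G_s=\sum_{i=0}^m\big[\Pi_{b_i}(s\wedge\tau_{i+1})-\Pi_{b_i}(s\wedge\tau_i)\big].\]
Summing (Q2) over $i$ shows that $G$ is a certificate. If $\tau_i<\tau_{i+1}$, then (Q1) gives $\Pi_{b_i}(s)=(1-s)(U(Z_s)+r_i)$ at $s=\tau_i$ and at $s=\tau_{i+1}$. The sum therefore telescopes:
\[G_0-G_1=U(Z_0)+\sum_ir_i(\tau_{i+1}-\tau_i)\le\int_0^1r(Z_s)\,ds.\]
The inequality uses $U(Z_0)=0$ and the tie-breaking rule. The expectation of the right side is the menu's profit, so the menu is optimal by Lemma~\ref{lem:verify}.

\paragraph{Proof of the Necessity Part.} Let the menu be optimal. Take $Z$ and $G$ from Lemma~\ref{lem:exist}, and define $W$ from the menu. The submartingale $W-G$ has expected increment
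\[-\OPT-\E U(Z_0)+\E[G_0-G_1]\le-\E U(Z_0)\le0\]
over $[0,1]$. So it is a martingale, and $U(Z_0)=0$ almost surely. It follows that $\Pi_b-W$ is a submartingale for every $b$.

Let $R_i(s)=(1-s)\big(U(Z_s)-Z_s(b_i)+r_i\big)\ge0$. For $s<1$ this vanishes exactly when option $i$ is a best option for $Z_s$. The process
\begin{equation}\label{eq:regret}
W_s-\Pi_{b_i}(s)=R_i(s)+\int_0^s\big(r_i-r(Z_u)\big)\,du-r_i
\end{equation}
is a supermartingale. Define $\tau_i=\inf\{s\in[0,1]:\min_{j\ge i}R_j(s)=0\}$ for $i\le m$, and $\tau_{m+1}=1$. These are ordered stopping times with $\tau_0=0$, and each infimum is attained by right-continuity.

On the event $\tau_i<\tau_{i+1}$ we have $R_i(\tau_i)=0$. Also $r(Z_u)\le r_i$ for $u<\tau_{i+1}$, because no option above $i$ is then a best option. So for fixed $s$, the increment of \eqref{eq:regret} from $\tau_i$ to $(s\vee\tau_i)\wedge\tau_{i+1}$ is a sum of two nonnegative terms on this event, and it is zero off the event. By optional stopping its expectation is at most zero, so both terms vanish almost surely.

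Taking all rational $s$ and using right-continuity, we find that whenever $\tau_i<\tau_{i+1}$, $R_i$ is zero and $W-\Pi_{b_i}$ is constant on $[\tau_i,\tau_{i+1}]$. The first fact gives (Q1). By the second, the process in (Q2) equals
\[(\Pi_b-W)(s\wedge\tau_{i+1})-(\Pi_b-W)(s\wedge\tau_i),\]
which is a submartingale by optional stopping. \qed

\subsection{Proof of Theorem \ref{thm:cutoff}}\label{app:cutoff}

In a regular economy we index mechanisms by $t$. The envelope theorem gives $U(t)=U(0)+\int_0^tv_t(a(u),u)\,du$, and hence the standard formula
\begin{equation}\label{eq:env}
\text{profit}=\int_0^1\phi(a(t),t)\,dt-U(0).
\end{equation}
The following facts are essentially in \citet{yang22}. We include a short proof.

\begin{lemma}\label{lem:basic}
In a regular economy:
\begin{itemize}
\item[(a)] If $b\subset b'$ and $\phi(b',t)\ge\phi^+(b,t)$, then $\phi(b',t')>\phi^+(b,t')$ for all $t'>t$.
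\item[(b)] If $b$ is dominated, some undominated $b'$ has $\phi(b',t)>\phi(b,t)$ for all $t>t^*(b)$.
\item[(c)] Every chain $B$ has tiers and cutoffs as in Section~\ref{sec:main}. The best way to sell it earns $\int_0^1V_B$, with markups that strictly increase along the tiers.
\end{itemize}
\end{lemma}
\begin{proof}
(a) By (R2), $\phi(b',\cdot)>0$ on $(t,1]$, so we may suppose that $\phi(b,t')>0$. Then $\sigma=\max\{t,t^*(b)\}$ satisfies $\max\{t^*(b),t^*(b')\}\le\sigma<t'$. Either $\sigma=t$ or $\phi(b,\sigma)=0$, and in both cases $\phi(b',\sigma)\ge\phi(b,\sigma)$. Now apply (R3).

(b) Dominance is transitive, so some undominated $b'$ dominates $b$. By (R4), $0<t^*(b')\le t^*(b)$. If $t^*(b)<1$, then $\phi(b,t^*(b))=0\le\phi(b',t^*(b))$ and (a) applies. Otherwise there is nothing to prove.

(c) By (a), once a bundle attains $V_B$, no smaller bundle attains it at a higher type. This gives the tiers and cutoffs. Let
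\[d_i(t)=v(b_i,t)-C(b_i)-v(b_{i-1},t)+C(b_{i-1}),\]
which is nondecreasing by (R1). The markups with $r_i-r_{i-1}=d_i(t_i)$ therefore implement the tiers, with $U(0)=0$. By \eqref{eq:env} they earn $\int V_B$, and no mechanism that uses only $B\cup\{\emptyset\}$ earns more. Finally, (a) gives
\begin{equation}\label{eq:markup}
(1-t_i)d_i(t_i)=\int_{t_i}^1\big[\phi(b_i,t)-\phi(b_{i-1},t)\big]\,dt>0,
\end{equation}
so the markups strictly increase.
\end{proof}

\paragraph{Proof of Part (i).} Let $B$ be optimal. If $\overline b\notin B$, adding $\overline b$ strictly raises $\int V_B$ by (R4). So $\overline b\in B$.

Suppose that $\phi(b,t_i)>V_B(t_i)$ for some $b$ and some cutoff $t_i\in(0,1)$. Both $b_{i-1}$ and $b_i$ attain $V_B$ at $t_i$, so $d_i(t_i)=(1-t_i)d_i'(t_i)$. By \eqref{eq:markup}, $d_i'(t_i)>0$. Since $d_i$ is nondecreasing, there is $c>0$ with $|d_i(t)-d_i(t_i)|\ge4c|t-t_i|$ on $[0,1]$.

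Let $a^0$ be the even lottery over $b_{i-1}$ and $b_i$. Every type can take the better of these two options, and type $t_i$ is indifferent between them. The larger of two numbers is their average plus half their distance, so
\[U(t)-U(t_i)\ge v(a^0,t)-v(a^0,t_i)+2c|t-t_i|.\]
Values are Lipschitz in $t$. We can therefore fix $\eps>0$ so small that the lottery $a^\eps=(1-\eps)a^0+\eps b$ satisfies
\[U(t)-U(t_i)\ge v(a^\eps,t)-v(a^\eps,t_i)+c|t-t_i|\qquad\text{for all }t.\]
Add $a^\eps$ to the menu at the price $v(a^\eps,t_i)-U(t_i)-\delta$, with $\delta>0$. The types who strictly prefer it form a nonempty open set within distance $\delta/c$ of $t_i$. Let all other types keep their choices. We have
\[\phi(a^\eps,t_i)=(1-\eps)V_B(t_i)+\eps\phi(b,t_i)>V_B(t_i).\]
So for small $\delta$, every type who switches has $\phi(a^\eps,t)>V_B(t)$, and type $0$ does not switch. By \eqref{eq:env} profit strictly rises, a contradiction.

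\paragraph{Proof of Part (ii).} Let $B$ pass the test, and put $V=\max_{b\in\B}\phi(b,\cdot)$. We first check that $V_B=V$ at $t_1,\dots,t_{m+1}$. At $t_{m+1}=1$ this follows from (R4), and at the other positive cutoffs it is the test. If $t_1=0$, then $D^*(b_1)=1$. By (R4), bundles with sales volume one are undominated singletons, so the crossing condition allows only one of them. Every other nonempty $b$ then has $\phi(b,0)<0$, as required.

Now we show that $V_B=V$ everywhere. For $t<t_1$ and $b\ne\emptyset$, the inequality $\phi(b,t_1)\le0$ and (R2) give $\phi(b,t)<0$. Next let $i\ge1$ and $t\in(t_i,t_{i+1})$. The bundle $b_i$ attains $V$ at $t_{i+1}>t^*(b_i)$, so it is undominated by Lemma~\ref{lem:basic}(b). Consider another undominated bundle $b$.
\begin{itemize}
\item If $b\subset b_i$, then Lemma~\ref{lem:basic}(a), applied at $t_i$, gives $\phi(b,t)<\phi(b_i,t)$.
\item If $b\supset b_i$, then again $\phi(b,t)<\phi(b_i,t)$. Otherwise Lemma~\ref{lem:basic}(a) would give $\phi(b,t_{i+1})>V(t_{i+1})$.
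\item If $b$ and $b_i$ are not nested, the interval $\{u:\phi(b_i,u)\ge\phi^+(b,u)\}$ contains $t_i$ and $t_{i+1}$. So it contains $t$.
\end{itemize}
Since $\phi(b_i,t)>0$, Lemma~\ref{lem:basic}(b) now shows that every dominated bundle has strictly lower marginal revenue than $b_i$ at $t$. Thus $V_B=V$, and $B$ is optimal by \eqref{eq:env}. The converse is part (i).

\paragraph{Proof of Part (iii).} Under the added hypothesis, the comparisons just made are strict for almost every $t$. By \eqref{eq:env}, an optimal mechanism has $U(0)=0$ and assigns the unique maximizer of $\phi(\cdot,t)$ almost everywhere. The envelope formula then determines its prices almost everywhere. \qed

\paragraph{Proof of Corollary~\ref{cor:greedy}.} Let $b\supset b_i$. If $\phi(b,t)\ge\phi^+(b_i,t)$ at some $t<t_{i+1}$, then Lemma~\ref{lem:basic}(a) gives $\phi(b,t_{i+1})>V_B(t_{i+1})$, contrary to the cutoff test. So $D^*(b\mid b_i)\le1-t_{i+1}$. The same lemma, applied at $t_{i+1}$, gives equality for $b=b_{i+1}$. \qed

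\subsection{Proof of Theorem \ref{thm:limits}}\label{app:limits}

\paragraph{Step 1: The two economies.} Put
\[N=200000\,k^2,\qquad L=\frac1{1000N},\qquad J=\big[\tfrac14+2L,\ \tfrac14+3L\big],\]
\[g(t)=\big(\max\{16t-6,0\}\big)^3+h\,\mathbf 1_J(t)\sin^4\!\Big(\frac{\pi N(t-1/4)}{L}\Big).\]
The function $g$ is $C^2$. It has $N$ humps of height $h$ on $J$ and vanishes elsewhere on $[0,\frac38]$. We take $h=L^2/N$ in the first economy and $h=L^2/k^2$ in the second. The values are
\[v(\{2\},t)=t+\tfrac12,\qquad v(\{1,2\},t)=2t+\tfrac12,\qquad v(\{1\},t)=t+\tfrac12+\delta g(t).\]
With $\gamma=g-(1-t)g'$, the marginal revenues are
\[\phi(\{2\},t)=2t-\tfrac12,\qquad\phi(\{1,2\},t)=4t-\tfrac32,\qquad\phi(\{1\},t)=2t-\tfrac12+\delta\gamma(t).\]
The constant $\delta>0$ is common to both economies and is chosen last. We take it so small that $\delta|g'|<1$, $\delta|\gamma'|<2$ and $\delta|\gamma|\le\frac12$ everywhere, and $\phi(\{1\},\cdot)>0$ on $J$. Step 4 adds one more upper bound on $\delta$.

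Then the MR curves of nonempty bundles, and their differences for nested pairs, are strictly increasing in $t$. So both economies are regular, with strictly concave profits and incremental profits. The economies coincide outside $J$. On $J$, both single items have positive marginal revenue, $\{1,2\}$ has negative marginal revenue, and the sign of $\gamma$ does not depend on $h$. This proves (i).

The chain $B=\{\{2\},\{1,2\}\}$ has cutoffs $\frac14$ and $\frac12$, and prices $\frac34$ and $\frac54$. It passes the cutoff test because $\gamma(\frac14)=0$ and $\gamma(\frac12)<0$. It does not attain the upper envelope because $\gamma>0$ where a hump descends.

\paragraph{Step 2: An upper bound on profit.} Take any mechanism. Let $x(t)$ be the probability that type $t$ gets the bundle $\{1\}$, and let $\beta(t)$ be the expected number of items he gets. Then $U'=\beta+\delta xg'$ almost everywhere. Let
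\[\ell(t)=V_B(t)-\phi(a(t),t)+\delta x(t)\gamma(t)\ge0,\]
which is the shortfall in marginal revenue when $\{1\}$ is counted as $\{2\}$. By \eqref{eq:env}, the mechanism's profit exceeds that of $B$ by
\[\Delta=\int_0^1(\delta x\gamma-\ell)\,dt-U(0).\]
Put $t_-=\frac14+L$ and $t_+=\frac7{16}$. We use three estimates:
\begin{itemize}
\item On $[t_-,t_+]$, $\ell=a_\emptyset(2t-\frac12)+a_{\{1,2\}}(1-2t)\ge L|\beta-1|$.
\item On $[\frac38,\frac34]$, $g=(t-\frac38)g'/3\le g'/8$, so $\gamma\le-g'/8\le-Lg'$.
\item On $[\frac34,1]$, $\ell\ge x/2\ge\delta x\gamma$.
\end{itemize}
Define
\[\bar x=\sup_Jx,\qquad A=\sup_{\text{intervals }I\subseteq J}\Big|\int_Ixg'\Big|,\qquad\Lambda=\int_{t_-}^{t_+}|\beta-1|+\delta\int_{3/8}^{t_+}xg'.\]
The estimates give $\Delta\le\delta\int_Jx\gamma-L\Lambda$. By the second mean value theorem, $|\int_J(1-t)xg'|\le A$. Hence
\begin{equation}\label{eq:gain}
\Delta\le\delta(hL\bar x+A)-L\Lambda.
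\end{equation}

We now bound $\Lambda$ from below. Write $s\in J$ as $s=\theta t_++(1-\theta)t_-$, where $\theta\ge5L$. Incentive compatibility gives
\[U(t)\ge U(s)+\beta(s)(t-s)+\delta x(s)\big(g(t)-g(s)\big).\]
Average this over $t=t_+$ and $t=t_-$ with weights $\theta$ and $1-\theta$. Since $g(t_+)=1$, $g(t_-)=0$ and $g(s)\le h\le L$,
\begin{align*}
4L\delta x(s)&\le\theta U(t_+)+(1-\theta)U(t_-)-U(s)\\
&=\theta\int_s^{t_+}(U'-1)-(1-\theta)\int_{t_-}^s(U'-1)\ \le\ \Lambda+\delta A.
\end{align*}
So $\Lambda\ge\delta(4L\bar x-A)$. Substituting in \eqref{eq:gain} and using $h\le L\le1$,
\begin{equation}\label{eq:key}
\Delta\le\delta\big(2A-3L^2\bar x\big).
\end{equation}
The total rise and the total fall of $g$ on $J$ both equal $Nh$, so $A\le Nh\bar x$. In the first economy this says $A\le L^2\bar x$, and so $\Delta\le0$. This proves (iii), and (ii) for the first economy.

\paragraph{Step 3: Few options do not help.} Suppose that the mechanism has at most $k$ options. Those chosen by types in $J$ give payoffs $\beta_jt+c_j+\delta x_jg(t)$. On $J$ the last term lies in $[0,\zeta]$, where $\zeta=\delta h\bar x$. Let $\tilde U(t)=\max_j(\beta_jt+c_j)$, the maximum being over these options. Then $0\le U-\tilde U\le\zeta$ on $J$.

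If $t\in J$ chooses $j$ while $j'$ attains $\tilde U(t)$, then
\[0\le(\beta_{j'}-\beta_j)t+c_{j'}-c_j\le\zeta.\]
When $\beta_j\ne\beta_{j'}$, such types have measure at most $\zeta/|\beta_{j'}-\beta_j|$. Summing over ordered pairs gives $\int_J|\tilde U'-\beta|\le k(k-1)\zeta$. Since $\delta xg'=(U-\tilde U)'+(\tilde U'-\beta)$ almost everywhere,
\[\delta A\le\zeta+k(k-1)\zeta\le k^2\zeta.\]
In the second economy this says $A\le L^2\bar x$. By \eqref{eq:key}, $\Delta\le0$, which completes (ii).

\paragraph{Step 4: Many options do.} Consider the second economy. Let $x=\frac12$ on the descending half of each hump, taken closed on the left and open on the right, and let $x=0$ elsewhere. The function $x$ has $2N$ jumps. Put $\chi=4\pi Nh/L$, which bounds $|g'|$ on $J$, and note that $0\le g'\le4800$ on $[\frac38,1]$. For $t\in[\frac14,\frac14+3L)$ let
\[y(t)=\frac\delta2\Big(4800+\chi\cdot\#\{\text{jumps of $x$ in }(t,1]\}\Big),\]
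and let $y=0$ elsewhere. We take $\delta$ small enough that $y\le\frac12$.

Types below $\frac14$ get nothing, and types from $\frac12$ on get $\{1,2\}$. A type in $[\frac14,\frac12)$ gets $\{1\}$ with probability $x$, nothing with probability $y$, and $\{2\}$ otherwise. Then $\beta$ is nondecreasing. It jumps by at least $\delta\chi/2$ at each jump of $x$, and by at least $2400\,\delta$ at the right end of $J$. Considering in turn $u\in J$, $u\ge\frac38$, and the remaining $u$ (where $g'=0$), we get
\[|\beta(u)-\beta(s)|\ge\delta\,|x(u)-x(s)|\,|g'(u)|\qquad\text{for all }u,s.\]
Choose prices so that $U(t)=\int_0^t(\beta+\delta xg')$. If type $t$ reports $s$, he loses
\[\int_s^t\Big[\beta(u)-\beta(s)+\delta\big(x(u)-x(s)\big)g'(u)\Big]du\ge0.\]
So the rule is incentive compatible. It is individually rational because type $0$ gets the outside option.

Since $\gamma=-((1-t)g)'$, each descending half contributes at least $h/2$ to $\int\gamma$. Also $\ell=y\,(2t-\frac12)$, and $2t-\frac12$ integrates to $9L^2$ over $[\frac14,\frac14+3L]$. Therefore
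\[\Delta\ge\frac\delta2\Big[\frac{Nh}2-9L^2(4800+2N\chi)\Big].\]
Here $18L^2N\chi=\frac{72\pi}{1000}Nh<Nh/4$, and $Nh=200000\,L^2$. So
\[\Delta\ge\frac\delta2L^2(50000-43200)>0.\]
This mechanism earns more than $B$. By (ii), $B$ earns at least as much as every nested menu. This proves (iv). \qed

\end{document}
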